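# Climate shift with nonlocal competition: a short proof without Harnack inequalities or tail estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alfaro, Berestycki and Raoul determined when a population structured by space and trait, with competition nonlocal in the trait, dies out, survives or spreads under a climate shift. Their proof rests on exponential tail estimates and a refinement of Moser's parabolic Harnack inequality. We give a short proof that uses neither and treats their confined, gradient and mixed cases together. The nonlocal term is controlled by Duhamel's formula with a large damping constant. The proof also removes decay assumptions on the initial data and gives extinction at the critical speed in the confined case.

## 1. Results

### 1.1 Setting

Write $z=(x,y)\in\mathbb R^2$. We study

$$
\partial_t n-\Delta n=\Big(r(x-ct,y)-\int_{\mathbb R}K(t,x,y,y')\,n(t,x,y')\,dy'\Big)n,\qquad n(0,\cdot)=n_0,
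$$

and the mass $N(t,x)=\int n(t,x,y)\,dy$. As in [ABR], we assume $c\ge0$, $0<k^-\le K\le k^+$, $r\in L^\infty_{loc}$, and $r\le m$ for some $m>0$. There are three cases.

- **Confined:** $r(z)\to-\infty$ as $|z|\to\infty$.
- **Gradient:** $r=r_u:=\bar r(y-Bx)$, where $B>0$, $\bar r\in L^\infty_{loc}(\mathbb R)$, and $\bar r(s)\to-\infty$ as $|s|\to\infty$.
- **Mixed:** $r$ equals such an $r_u$ for $x<0$, and a confined growth rate for $x>0$.

We assume that $n_0\ge0$, $n_0\not\equiv0$, and that $n_0$ and $N_0=\int n_0\,dy$ are bounded. This covers the data considered in [ABR].

A *solution* is nonnegative, belongs to $W^{1,2}_{p,loc}$ for $t>0$ and all $p<\infty$, is bounded on bounded time intervals, and attains $n_0$ in $L^1_{loc}$. This is the usual class for the maximum principle on the whole plane, which [ABR] apply without naming a class.

We write $f\lesssim g$ for $f\le Cg$. The constant may depend on the data and on fixed auxiliary parameters, but not on $t$, $z$ or the solution.

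For an open set $\Omega$, let

$$
\lambda(\Omega)=\inf\Big\{\int|\nabla\phi|^2-r\phi^2:\ \phi\in C_c^\infty(\Omega),\ \|\phi\|_2=1\Big\},\qquad \lambda=\lambda(\mathbb R^2).
$$

Let $\lambda_u$ be the value of $\lambda$ for $r_u$. Clearly $\lambda(\Omega)\downarrow\lambda$ as a centred disc $\Omega$ grows. Thus $\lambda$ and $\lambda_u$ are the generalized principal eigenvalues used in [ABR]; see [BHRo, Proposition 4.2]. In the mixed case $\lambda\le\lambda_u$, because test functions can be translated into $\{x<0\}$ along the direction $(1,B)$.

We use the following textbook facts about ground states [RS, Chapter XIII], [Ag]. The eigenfunctions are continuous and locally in every $W^{2,p}$.

- On a disc, $\lambda(\Omega)$ has a Dirichlet eigenfunction that is positive inside.
- In the confined case, $\lambda$ has an eigenfunction $\Gamma>0$. It satisfies $e^{a|z|}\Gamma\in H^1$ for every $a$, which we need only for Theorem 1(c).
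- By separation of variables, $\lambda_u$ is the lowest eigenvalue of $-(1+B^2)\partial_s^2-\bar r$ on $\mathbb R$. It has an eigenfunction $\Gamma_u(s)>0$.

Set

$$
\gamma=\lambda+\frac{c^2}4,\qquad \gamma_u=\lambda_u+\frac{B^2c^2}{4(1+B^2)},\qquad \omega_0=\frac{B^2c}{1+B^2}.
$$

The critical speeds of [ABR] are $c^*=2\sqrt{-\lambda}$ and $c^{**}=\frac2B\sqrt{-(1+B^2)\lambda_u}$, each set to $-\infty$ if its eigenvalue is nonnegative. So $c<c^*$ means $\gamma<0$, and $c>c^*$ means that either $\gamma>0$ or $c=\lambda=0$. The same holds for $c^{**},\gamma_u,\lambda_u$.

### 1.2 The theorems

**Theorem 1 (confined case).**

(a) If $\gamma<0$, then for every compact $Q$ we have $n(t,x+ct,y)\gtrsim1$ for $t\ge1$ and $z\in Q$.

(b) If $\gamma>0$, then $n+N\lesssim e^{-\gamma t}$. For any $\gamma$, the bound $n_0\le Ae^{-cx/2}\Gamma$ implies $n(t,x+ct,y)\le Ae^{-\gamma t-cx/2}\Gamma(z)$.

(c) If $\gamma=0$, then $n+N\to0$ uniformly as $t\to\infty$.

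**Theorem 2 (gradient case).**

(a) Suppose $\gamma_u<0$, and put
$$\omega^\pm=\omega_0\pm2\sqrt{-\gamma_u/(1+B^2)},\qquad a=\sqrt{-(1+B^2)\gamma_u}.$$
For every compact $J\subset(\omega^-,\omega^+)$, we have $N(t,\omega t)\gtrsim1$ uniformly for $t\ge1$ and $\omega\in J$. If moreover $n_0+N_0\lesssim e^{-a|x|}$, then
$$n+N\lesssim\min\big(e^{-a(x-\omega^+t)},\,e^{a(x-\omega^-t)}\big).$$

(b) If $\gamma_u>0$, then $n+N\lesssim e^{-\gamma_ut}$.

**Theorem 3 (mixed case).** Let $n_0$ have compact support.

(i) If $\gamma>0$ and $\gamma_u>0$, then $n+N\lesssim e^{-\gamma_0t}$ for every $\gamma_0<\min(\gamma,\gamma_u)$.

(ii) If $\gamma<0$, the conclusion of Theorem 1(a) holds. If also $\gamma_u>0$, then $n+N\lesssim e^{\alpha(x-ct)}$ for some $\alpha>0$.

(iii) If $\gamma_u<0<\gamma$, then $c>0$ and $N(t,x+\omega_0t)\gtrsim1$ for $t\ge1$, $|x|\le1$. Moreover $n+N\lesssim e^{-\gamma t-c(x-ct)/2}$.

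(iv) If $\gamma<0$ and $\gamma_u<0$, then $N(t,x)\gtrsim1$ for $t\ge1$ and $\omega_0t\le x\le ct$.

These contain the main results of [ABR]: Propositions 3.1, 3.3 and 4.5, and Theorems 3.4, 4.2 and 5.4. All references to [ABR] are to the arXiv version of November 2015. We depart from its statements in two places, where Section 6 shows that they are false as printed.

- The upper bounds in Theorem 2(a) need some localization of $n_0$ in $x$. The proof in [ABR] assumes compact support, which implies our hypothesis.
- Exponential decay fails when $c=0$ and the relevant eigenvalue is exactly zero.

### 1.3 Previous proofs and what is new

The main difficulty is that the equation has no comparison principle. In [ABR] this is overcome by an inequality $N\le\varepsilon+C_\varepsilon n$, derived from a bound on $N$ in three steps:

1. a pointwise bound on $n$, from Moser's Harnack inequality;
2. exponential tail estimates, proved case by case;
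3. a refined Harnack inequality without time lag.

Peltier [Pel] reuses these estimates. Bouin, Chan, Henderson and Kim [BCHK] prove the same inequality for a related model, replacing step 1 by Sobolev regularity and interpolation. Bouin, Henderson and Ryzhik [BHR1, BHR2] prove sharper same-time Harnack inequalities for bounded solutions of equations with bounded coefficients; these concern step 3. I know of no other proof of the theorems of [ABR].

The new contribution is the proof, which is simpler in three ways.

- **The nonlocal term.** Lemma 1 obtains $N\le\varepsilon+C_\varepsilon n$ directly from the bound on $N$, in all three cases at once. It needs none of steps 1–3.
- **Lower bounds.** All of them follow from Lemma 2, including the expanding range in Theorem 3(iv).
- **Upper bounds.** Lemma 3 reduces them to the region where $r$ is bounded. This removes the truncated potentials, the convergence of their eigenvalues, the two-sided eigenfunction tail estimates, and the compactness and Liouville arguments of [ABR].

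There are also some small gains in the statements. Survival and exponential extinction in Theorems 1 and 2 need no decay of $n_0$. Theorem 1(c) gives extinction at $c=c^*$, which [ABR] anticipate but do not prove.

Several ingredients are borrowed. The inequality $N\le\varepsilon+C_\varepsilon n$, and its use with a moving Dirichlet eigenfunction, come from [ABR]. The barrier in Lemma 4 is a time-dependent version of the one in [ABR, Proposition 3.3], which follows Berestycki and Rossi [BR]. Heat-kernel comparison over a bounded time interval is used for other nonlocal KPP equations in [BHR1, BHR2] and by Penington [Pen]. In particular, the step giving (4) below is as in [Pen, Proposition 2.1].

## 2. Preliminaries

**Moving frame.** Put $u(t,x,y)=n(t,x+ct,y)$ and $U=\int u\,dy$. Then

$$
Hu=(r-I)u,\qquad H:=\partial_t-\Delta-c\,\partial_x,\qquad k^-U\le I\le k^+U.
$$

**Geometry.** In the confined case set $B=0$. Define $d(z)$ to be

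$$
\max(|x|,|y|),\qquad |y-Bx|,\qquad \max(|y-Bx|,x)
$$

in the confined, gradient and mixed cases respectively, and let $S_L=\{d\le L\}$. In every case:

- $d$ is Lipschitz and $d\ge|y-Bx|$;
- $r$ is bounded on each $S_L$;
- $r\to-\infty$ as $d\to\infty$.

**Maximum principle.** We use the following standard form on the plane, a half-plane, or a disc moving at constant velocity. Suppose $v$ is bounded above on bounded time intervals, $v\le0$ on the parabolic boundary, and $Hv\le Cv$ a.e. on $\{v>0\}$. Then $v\le0$.

**Duhamel's formula.** The heat semigroup $P_t$ of $H$ is convolution with

$$
g_t(x)\,\frac{e^{-y^2/4t}}{\sqrt{4\pi t}},\qquad\text{where}\quad g_t(x)=\frac{e^{-(x+ct)^2/4t}}{\sqrt{4\pi t}}.
$$

It commutes with integration in $y$, and acts on functions of $x$ alone by convolution with $g_t$. Suppose $Hu+\theta u\le f$, with $\theta\in\mathbb R$ and $f$ bounded on bounded time intervals. The maximum principle gives, for $0<h\le t$,

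$$
u(t)\le e^{-\theta h}P_hu(t-h)+\int_0^he^{-\theta\tau}P_\tau f(t-\tau)\,d\tau. \tag{1}
$$

We make three choices of $\theta$ and $f$.

*First*, $\theta=-m$ and $f=0$ give

$$
u(t)\le e^{mh}P_hu(t-h),\qquad U(t)\le e^{mh}P_hU(t-h). \tag{2}
$$

In particular, $U$ is bounded on bounded time intervals.

*Second*, take $\theta=m$, $f=(2m-k^-U)u$ and $h=t$. Since $\int f\,dy=(2m-k^-U)U\le m^2/k^-$, integrating (1) in $y$ gives

$$
U\le M:=\max(\|N_0\|_\infty,\ m/k^-). \tag{3}
$$

The kernel of $P_1$ is at most $g_1(x)$. So (2) also gives

$$
u(t)\le e^m\sup_xU(t-1,x)\quad(t\ge1),\qquad\text{and hence}\quad u\lesssim1. \tag{4}
$$

*Third*, given $\theta>0$, choose $L_\theta$ so that $r\le-\theta$ outside $S_{L_\theta}$. Put $u_\theta=u\,\mathbf 1_{S_{L_\theta}}$ and $U_\theta=\int u_\theta\,dy$. We may take $f=(\theta+m)u_\theta$, so

$$
u(t)\le e^{-\theta h}P_hu(t-h)+(\theta+m)\int_0^he^{-\theta\tau}P_\tau u_\theta(t-\tau)\,d\tau. \tag{5}
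$$

Integrating in $y$, **(5) also holds with $U,U_\theta$ in place of $u,u_\theta$.**

**Positivity.** For fixed $L,R>0$ and $T\ge1$,

$$
\int_{|z'-z|\le R}u(t-\tau,z')\,dz'\lesssim u(t,z)\qquad\text{for } z\in S_L,\quad \tfrac12\le\tau\le\min(t,T). \tag{6}
$$

Indeed, the disc of radius $R+1$ about $z$ lies in a fixed $S_{L'}$. There $Hu\ge-C_0u$, where $C_0=\|r\|_{L^\infty(S_{L'})}+k^+M$. Let $k_\tau$ be the Dirichlet heat kernel of $H$ on the centred disc of radius $R+1$. By the maximum principle,

$$
u(t,z)\ge e^{-C_0\tau}\int_{|z'-z|\le R} k_\tau(0,z'-z)\,u(t-\tau,z')\,dz'.
$$

The kernel is continuous and positive on the compact set $\{\frac12\le\tau\le T,\ |z'-z|\le R\}$, which proves (6).

Taking $\tau=t$ and $R$ large, and using $n_0\not\equiv0$, we get

$$
u\gtrsim1\quad\text{on each compact subset of }[1,\infty)\times\mathbb R^2. \tag{7}
$$

## 3. The nonlocal term

Individuals that stay where $r$ is very negative die. So, up to a small error, the mass at $(t,x)$ descends from individuals that recently visited a bounded region. By (6), those individuals also contribute to $u(t,z)$.

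**Lemma 1.** For all $\varepsilon,L>0$ there is $C$ such that
$$U(t,x)\le\varepsilon+Cu(t,x,y)\qquad\text{for } t\ge1,\ (x,y)\in S_L.$$

*Proof.* Apply (2) on $[t-\frac12,t]$, and then (5) on $[t-1,t-\frac12]$. With (3), this gives

$$
U(t)\le e^{m/2}P_{1/2}U(t-\tfrac12)\le e^{(m-\theta)/2}M+e^{m/2}(\theta+m)\int_{1/2}^1g_\tau*U_\theta(t-\tau)\,d\tau.
$$

Fix $\theta$ so that the first term is at most $\varepsilon/2$. Since $U_\theta\le M$, we can then fix $R\ge L_\theta$ so that the region $|x'-x|>R$ in the convolution contributes at most $\varepsilon/2$. As $g_\tau\le1$ for $\tau\ge\frac12$, we obtain, for all $t\ge1$ and $x\in\mathbb R$,

$$
U(t,x)\le\varepsilon+C\int_{1/2}^1\int_{S_R\cap\{|x'-x|\le R\}}u(t-\tau,z')\,dz'\,d\tau. \tag{8}
$$

If $z=(x,y)\in S_L$, every $z'$ in this integral satisfies $|x'-x|\le R$ and $|y'-y|\le L+R+BR$. By (6), with a larger radius, the integral is $\lesssim u(t,z)$. ∎

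## 4. Survival and spreading

For a speed $\omega$ in the original frame, put

$$
q_\omega=(\omega-c)(1,B),\qquad p_\omega=\tfrac12\big(q_\omega+(c,0)\big).
$$

Given a function $\phi$, set $\phi_\omega(t,z)=e^{-p_\omega\cdot\xi}\phi(\xi)$, where $\xi=z-tq_\omega$. In the variable $\xi$, the operator $H$ acts as $-\Delta-2p_\omega\cdot\nabla$. Hence

$$
-\Delta\phi-r\phi=\mu\phi\quad\Longrightarrow\quad H\phi_\omega=\big(r(z-tq_\omega)+\mu+|p_\omega|^2\big)\phi_\omega. \tag{9}
$$

Note that $q_c=0$ and $\lambda+|p_c|^2=\gamma$. Completing the square gives

$$
\Lambda(\omega):=\lambda_u+|p_\omega|^2=\gamma_u+\tfrac14(1+B^2)(\omega-\omega_0)^2. \tag{10}
$$

If $\gamma_u<0$, the zeros of $\Lambda$ are $\omega^\pm$.

**Lemma 2.** Let $\Omega$ be a disc, $J\subset\mathbb R$ a compact set, and $\mathcal T\subset[1,\infty)$. Assume that:

- $\lambda(\Omega)+|p_\omega|^2<0$ for all $\omega\in J$;
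- $r$ and $d$ are constant on each ray $\{z+tq_\omega:t\ge0\}$ with $z\in\Omega$ and $\omega\in J$;
- $u\gtrsim1$ on $\mathcal T\times\Omega$.

Then for every compact $Q\subset\Omega$,
$$u(t_0+t,\,z+tq_\omega)\gtrsim1\qquad\text{uniformly for } t_0\in\mathcal T,\ t\ge0,\ z\in Q,\ \omega\in J.$$

*Proof.* Choose $\kappa>0$ with $\lambda(\Omega)+|p_\omega|^2\le-\kappa$ on $J$. The discs $\Omega+tq_\omega$ all lie in one $S_L$. By Lemma 1 with $\varepsilon=\kappa/(2k^+)$, there is $\eta>0$ such that

$$
u\le\eta\ \Longrightarrow\ I\le\kappa\qquad\text{on }[1,\infty)\times S_L.
$$

Decrease $\eta$ so that $u\ge\eta$ on $\mathcal T\times\Omega$. Let $\phi>0$ be the Dirichlet eigenfunction of $\Omega$, scaled so that $\phi_\omega\le\eta$ for all $\omega\in J$.

On the moving disc $\Omega+tq_\omega$, consider $v(t,z)=\phi_\omega(t,z)-u(t_0+t,z)$. It is nonpositive on the parabolic boundary. Where $v>0$ we have $u<\eta$, hence $I\le\kappa$, and (9) gives

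$$
Hv\le(r-\kappa)\phi_\omega-(r-\kappa)u\le mv.
$$

Thus $v\le0$. Finally, $\phi_\omega(t,z+tq_\omega)=e^{-p_\omega\cdot z}\phi(z)\gtrsim1$ for $z\in Q$ and $\omega\in J$. ∎

**Proof of Theorem 1(a) and the lower bound in Theorem 3(ii).** Take $J=\{c\}$, so that the disc does not move, and $\mathcal T=\{1\}$. Since $\gamma<0$, a large centred disc $\Omega\supset Q$ satisfies the first hypothesis of Lemma 2. The third is (7). Therefore

$$
\gamma<0\quad\Longrightarrow\quad u\gtrsim1\ \text{ on }[1,\infty)\times Q\ \text{ for every compact }Q. \tag{11}
$$

**Proof of the lower bound in Theorem 2(a).** By (10), $\max_J\Lambda<0$. Both $r$ and $d$ are invariant under translation along $(1,B)$. So Lemma 2 applies with $\mathcal T=\{1\}$, $Q=(J-c)\times[-1,1]$, and a large centred disc.

For $z=(\omega-c,y)$ and $t\ge1$, the point $z+(t-1)q_\omega$ has first coordinate $(\omega-c)t$. Integrating over $|y|\le1$ gives
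$$N(t,\omega t)=U(t,(\omega-c)t)\gtrsim1.$$

**Proof of the lower bounds in Theorem 3(iii) and (iv).** Here $\gamma_u<0$. If $c=0$, then $\gamma=\lambda\le\lambda_u<0$. So (iii) does not occur, and (iv) follows from (11).

Now let $c>0$, so that $\sigma:=c-\omega_0>0$ and $q_{\omega_0}=-\sigma(1,B)$. By (10), there is a centred disc $\Omega_0\supset[-1,1]^2$ whose Dirichlet eigenvalue for $r_u$ is less than $-|p_{\omega_0}|^2$. Choose $T\ge1$ so that
$$\Omega:=\Omega_0+Tq_{\omega_0}\subset\{x<0\}.$$
The rays from $\Omega$ in the direction $q_{\omega_0}$ stay in $\{x<0\}$, where $r=r_u$ and $d=|y-Bx|$. Apply Lemma 2 with $J=\{\omega_0\}$ and $Q=[-1,1]^2+Tq_{\omega_0}$. Whenever $u\gtrsim1$ on $\mathcal T\times\Omega$, it gives

$$
U\big(t_0+\tau,\ x-\sigma(T+\tau)\big)\gtrsim1\qquad(t_0\in\mathcal T,\ \tau\ge0,\ |x|\le1). \tag{12}
$$

For (iii), take $\mathcal T=\{T\}$, as (7) allows. Then $N(t,x+\omega_0t)=U(t,x-\sigma t)\gtrsim1$ for $t\ge T$ and $|x|\le1$. The times $1\le t\le T$ are covered by (7).

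For (iv), (11) allows $\mathcal T=[1,\infty)$. We must bound $U(t,x)$ from below for $-\sigma t\le x\le0$. If $x\ge-\sigma T$, use (11). Otherwise $x=-\sigma(T+\tau)$ with $0<\tau\le t-T$, and (12) applies with $t_0=t-\tau\ge1$. ∎

## 5. Upper bounds

By an *exponential* we mean a function $E=e^{-ax-bt}$ with arbitrary $a,b\in\mathbb R$. It satisfies

$$
HE=\nu E,\qquad P_\tau E(t-\tau)=e^{-\nu\tau}E(t),\qquad\text{where }\nu=ac-a^2-b.
$$

**Lemma 3.** Let $E$ be an exponential with $n_0+N_0\lesssim E(0,\cdot)$. If $u\lesssim E$ on $[0,\infty)\times S_L$ for each $L$, then $u+U\lesssim E$ everywhere.

*Proof.* Fix $\theta>\max(0,-\nu)$. By hypothesis $u_\theta\lesssim E$. The vertical sections of $S_{L_\theta}$ have length at most $2L_\theta$, so also $U_\theta\lesssim E$. Now (5) with $h=t$ gives

$$
u+U\lesssim\Big(e^{-(\theta+\nu)t}+\int_0^te^{-(\theta+\nu)\tau}d\tau\Big)E\lesssim E.\qquad∎
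$$

Let $D$ be the plane or the half-plane $\{x<0\}$. Call an exponential $E$ *admissible on $D$* if $HW=rW$ has a positive solution on $[0,\infty)\times D$ such that $E\lesssim W\lesssim E$ on $[0,\infty)\times(D\cap S_L)$ for each $L$.

**Lemma 4.** Let $E$ be admissible on $D$, and let $\kappa\ne0$. If $u\lesssim e^{\kappa t}E$ on the parabolic boundary of $(0,\infty)\times D$, then for each $L$,
$$u\lesssim e^{\max(\kappa,0)t}E\qquad\text{on }[0,\infty)\times(D\cap S_L).$$

*Proof.* For $A>0$, let $Z=e^{\kappa t}E+AW\int_0^te^{\kappa\tau}d\tau$. Then

$$
(H-r)Z=e^{\kappa t}\big((\nu-r)E+AW\big).
$$

Outside some $S_{L_0}$ we have $\nu-r\ge0$. On $D\cap S_{L_0}$ we have $\nu-r\ge\nu-m$ and $W\gtrsim E$. So $(H-r)Z\ge0$ in $D$ for large $A$.

Since $(H-r)u\le0$ and $Z\ge e^{\kappa t}E$, the maximum principle gives $u\lesssim Z$. Finally, $Z\lesssim e^{\max(\kappa,0)t}E$ on $D\cap S_L$. ∎

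Lemma 4 with $\kappa=-1$, followed by Lemma 3, shows that

$$
E\text{ admissible on }\mathbb R^2,\quad n_0+N_0\lesssim E(0,\cdot)\quad\Longrightarrow\quad u+U\lesssim E. \tag{13}
$$

**Proof of Theorem 1(b).** By (9) with $\omega=c$, the function $W=e^{-\gamma t-cx/2}\Gamma$ solves $HW=rW$. Each $S_L$ is compact, so $e^{-\gamma t}$ is admissible, and (13) gives the first claim. The second is the maximum principle applied to $u-AW$. ∎

**Proof of the upper bounds in Theorem 2.** Apply (9), with $r_u$ in place of $r$, to $\phi(z)=\Gamma_u(y-Bx)$. It shows that $W=e^{-\Lambda(\omega)t}\phi_\omega$ solves $HW=r_uW$. With $s=y-Bx$, we can write
$$W=E_\omega\, e^{-B(\omega-c)s/2}\,\Gamma_u(s),$$
where

$$
E_\omega=\exp\big(-a_\omega(x+ct-\omega t)-\Lambda(\omega)t\big),\qquad a_\omega=\tfrac12(1+B^2)(\omega-\omega_0).
$$

Since $|s|\le L$ on $S_L$, every $E_\omega$ is admissible on $\mathbb R^2$ in the gradient case, and on $\{x<0\}$ in the mixed case.

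We have $E_{\omega_0}=e^{-\gamma_ut}$, so (13) gives (b). If $\gamma_u<0$, then $\Lambda(\omega^\pm)=0$ and $a_{\omega^\pm}=\pm\sqrt{-(1+B^2)\gamma_u}$. So (13) with $E_{\omega^\pm}$ gives the two upper bounds in (a). ∎

**Proof of the upper bounds in Theorem 3.** We begin with a standard energy estimate. The function $w=e^{cx/2}u$ satisfies
$$\partial_tw\le\Delta w+(r-c^2/4)w.$$
Multiplying (2) by $e^{cx/2}$ gives $w(t)\le e^{mh}e^{h\Delta}w(t-h)$. Hence $\|w(t)\|_2$ and $\|w(t)\|_\infty$ are locally bounded in $t$, and $\|w(t)\|_\infty\lesssim\|w(t-1)\|_2$ for $t\ge1$.

Let $\chi$ be a smooth compactly supported cutoff, equal to $1$ on $\{|z|\le R\}$, with $0\le\chi\le1$ and $|\nabla\chi|\le1/R$. Testing against $\chi^2w$ and using the definition of $\lambda$ gives

$$
\frac12\frac d{dt}\|\chi w\|_2^2\le-\gamma\|\chi w\|_2^2+\|w\nabla\chi\|_2^2.
$$

Integrate and let $R\to\infty$ to get $\|w(t)\|_2\le e^{-\gamma t}\|w(0)\|_2$. Therefore

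$$
u\lesssim e^{-\gamma t-cx/2}. \tag{14}
$$

*Part (iii).* Apply Lemma 3 to (14).

*Part (i).* By (14), $u\lesssim e^{-\gamma_0t}$ for $x\ge0$. Apply Lemma 4 on $\{x<0\}$ with $E=e^{-\gamma_ut}$ and $\kappa=\gamma_u-\gamma_0>0$. It gives the same bound on $\{x<0\}\cap S_L$ for each $L$. Lemma 3 concludes.

*Part (ii).* Write $E_\omega=e^{-a_\omega x-b_\omega t}$, where $b_\omega=\Lambda(\omega)+a_\omega(c-\omega)$. Since $b_{\omega_0}=\gamma_u>0$, we can fix $\omega<\omega_0$ with $b_\omega>0$. Put $\alpha=-a_\omega>0$.

By (4), $u\lesssim e^{\alpha x}$ for $x\ge0$. Lemma 4 on $\{x<0\}$, with $E=E_\omega$ and $\kappa=b_\omega$, gives the same bound on $\{x<0\}\cap S_L$ for each $L$. Lemma 3 concludes. ∎

**Proof of Theorem 1(c).** Let $\Psi=e^{cx/2}\Gamma$. Since $\gamma=0$, it solves $\Delta\Psi-c\,\partial_x\Psi+r\Psi=0$. Both $\Psi$ and $\nabla\Psi$ are integrable, and $u$ is bounded. Testing the equation against cutoffs of $\Psi$ therefore gives

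$$
k^-\int_0^\infty\!\!\int_{\mathbb R^2}\Psi\,Uu\,dz\,dt\le\int_{\mathbb R^2}\Psi n_0<\infty.
$$

On $S_R=[-R,R]^2$ we have $\Psi\gtrsim1$. By Cauchy–Schwarz,

$$
\int_{S_R}Uu\,dz\ge\int_{-R}^R\Big(\int_{-R}^Ru\,dy\Big)^2dx\ge\frac1{2R}\Big(\int_{S_R}u\,dz\Big)^2.
$$

So $t\mapsto\int_{S_R}u(t)$ belongs to $L^2(0,\infty)$. The integral in (8) thus tends to $0$ as $t\to\infty$, uniformly in $x$. Since $\varepsilon$ is arbitrary, $U\to0$ uniformly. By (4), so does $u$. ∎

This completes the proofs of Theorems 1–3.

## 6. The two corrections are necessary

**Localization in Theorem 2(a).** The statement of [ABR, Theorem 4.2] allows $n_0=e^{-|y-Bx|}$. It asserts $N(t,x)\le\psi(x-\omega^+t)$ for $t\ge1$, with $\psi(+\infty)=0$. For this datum, (6) with $t=\tau=1$ gives $u(1,\cdot)\gtrsim1$ on the whole strip $S_1$. Hence $\inf_xN(1,x)>0$, and no such $\psi$ exists.

**Zero speed and zero eigenvalue.** Let $c=0$. Because the critical speeds are set to $-\infty$ at a zero eigenvalue, the statements of [ABR] include two further claims:

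1. $N\lesssim e^{-\gamma_0t}$ for some $\gamma_0>0$ when $\lambda=0$, in each of the three cases;
2. $N\lesssim e^{\alpha x}$ for some $\alpha>0$ in the mixed case when $\lambda<\lambda_u=0$.

Both are false. Let $\Omega$ and $\omega$ satisfy the ray condition of Lemma 2, and let $\phi$ be the Dirichlet eigenfunction of $\Omega$. Suppose that $I\le\varepsilon$ on $\Omega+tq_\omega$ for all large $t$. Then (7), (9) and the maximum principle give

$$
u\gtrsim e^{-(\lambda(\Omega)+|p_\omega|^2+\varepsilon)t}\phi_\omega\qquad\text{on }\Omega+tq_\omega,\text{ for large }t. \tag{15}
$$

If claim 1 held, (15) would apply with $\omega=0$, every $\varepsilon>0$ and every disc. It would give $\gamma_0\le\lambda=0$, a contradiction.

If claim 2 held, (15) would apply with every $\omega<0$, every $\varepsilon>0$ and every disc in $\{x<0\}$. The infimum of $\lambda(\Omega)$ over these discs is $\lambda_u=0$. So we would have
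$$\alpha|\omega|\le|p_\omega|^2=\tfrac14(1+B^2)\omega^2,$$
which fails for small $|\omega|$.

Uniform extinction in [ABR, Proposition 3.3] and the lower bound in [ABR, Theorem 5.4(ii)] remain true at these parameter values. They are covered by Theorems 1(c) and 3(ii).
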